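\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, bm, enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Dcoh}{\mathrm{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\Ktop}{\mathrm{K}_0^{\mathrm{top}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
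\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Forg}{Forg}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Ebar}{\overline{\cE}}

\begin{document}

\title{The equivariant semiregularity theorem via curvature}
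\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perry's semiregularity theorem in its twisted, equivariant, and noncommutative forms.
The obstruction to deforming a complex is one component of a curvature form, and Chern--Weil theory shows that the semiregularity map kills it.
A twist adds a scalar to the curvature, and a finite group of symmetries is handled by averaging.
The argument also removes the hypothesis that negative self-Ext groups vanish.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A perfect complex $E$ on a smooth proper complex variety $X$ is called semiregular when its semiregularity map $\sigma_E \colon \Ext^2(E,E) \to \HH_{-2}(X)$ is injective.
Building on work of Bloch \cite{bloch}, Buchweitz and Flenner \cite{BF} showed that a semiregular sheaf deforms together with $X$ as long as its Chern character stays Hodge.
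Motivated by Markman's work on the Hodge conjecture \cite{markman}, Perry \cite{perry} extended this theorem to allow complexes, twists, finite group actions, and semiorthogonal components.

Our purpose is to derive Perry's theorem from a single computation with curvature forms.
We begin with the version that involves no group.

\begin{theorem}
\label{theorem-twisted}
Let $f \colon X \to S$ be a smooth proper family of complex varieties, fix $0 \in S(\bC)$, and let $E_0 \in \Dperf(X_0)$ be semiregular.
Suppose that, for some algebraic class $B_0 \in \rH^2(X_0, \bQ(1))$, the class
\begin{equation*}
w_0 = \exp(B_0) \cdot \ch(E_0)
\end{equation*}
is the value at $0$ of a global section $w$ of $\bigoplus_{p} \rR^{2p}f_*\bQ(p)$. Then:
\begin{enumerate}
\item There are an \'{e}tale neighborhood $(U,u) \to (S,0)$, a class $\alpha \in \Br(X_U)$ with $\alpha_u = 0$, and a twisted perfect complex $F \in \Dperf(X_U, \alpha)$ with $F_u \simeq E_0$.
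\item The class $w_s$ is algebraic for all $s \in S(\bC)$.
\end{enumerate}
\end{theorem}

If a finite group $G$ acts on a category $\cC$, an object of $\cC$ is \emph{weakly $G$-semiregular} if it underlies a semiregular object of the invariant category $\cC^G$.
On abelian varieties this condition is enough.

\begin{theorem}
\label{theorem-abelian}
Let $f \colon X \to S$ be a smooth proper family of complex abelian varieties, and fix $0 \in S(\bC)$.
Let a finite subgroup $G \subset X_0 \times X_0^{\vee}$ act on $\Dperf(X_0)$, each element acting by the corresponding translation and line bundle.
Then Theorem~\ref{theorem-twisted} remains true if $E_0$ is only assumed to be weakly $G$-semiregular.
\end{theorem}

These are \cite[Theorems~1.1 and~1.2]{perry}, without the assumption $\Ext^{<0}(E_0,E_0) = 0$ made there.
The statements for noncommutative varieties, \cite[Theorems~6.1 and~6.3]{perry}, follow by projecting onto a semiorthogonal component.
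They appear below as Theorems~\ref{theorem-nc} and~\ref{theorem-nc-equivariant}, again without that assumption.

Here is the idea.
We represent $E_0$ by a complex of vector bundles $V$, and keep both $X_0$ and $V$ fixed as $C^\infty$ objects.
An infinitesimal deformation of $X_0$ moves the Hodge filtration $\Fil^\bullet$ on differential forms.
To deform $E_0$, we must find a superconnection $D$ on $V$ for which
\begin{equation*}
\Theta = D^2 + \beta
\end{equation*}
lies in $\Fil^1$, where $\beta$ is a fixed form representing $-B_0$.
When we try to improve a solution by one order, $\Theta$ misses $\Fil^1$ by an error term $o$, which is the obstruction.
As the coefficients of $o$ lie in a square-zero ideal,
\begin{equation*}
\tr(\Theta^{p+1}) \equiv (p+1) \tr(\Theta^p o) \pmod{\Fil^{p+1}}.
\end{equation*}
Up to a constant, the left side represents a component of $w_0$, whatever $D$ is.
The right side computes a component of $\exp(B_0) \cdot \sigma_{E_0}(o)$.
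So $\sigma_{E_0}(o) = 0$ if $w_0$ stays Hodge.
For Theorem~\ref{theorem-abelian}, we make every choice $G$-invariant by averaging.

\subsection{Relation to earlier work}
Perry's proof of Theorem~\ref{theorem-twisted} rests on Pridham's theorem on obstructions \cite{pridham}, which is proved with derived deformation theory and cyclic homology and which also covers gerbes.
Perry combines it with moduli stacks of complexes and with the Hodge theory of twisted derived categories.
For Theorem~\ref{theorem-abelian} he further lifts the action of a covering group of $G$ to a gerbe, deforms both actions, and proves that the invariant category is of geometric origin \cite[\S5]{perry}.
We use none of these results.
Lemma~\ref{lemma-obstruction}, proved directly, takes the place of Pridham's theorem.
The group never acts on a gerbe or on a family of categories, because it is forgotten once a formal solution has been found.
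We do not reprove Perry's auxiliary results on geometric origin and on smoothness of moduli.

The closest antecedent of our computation is the work of Bandiera, Lepri, and Manetti \cite{BLM}.
They express the semiregularity map through powers of a curvature, and use Chern--Simons classes to lift it to an $L_\infty$ morphism.
This shows that it kills the obstructions to deforming a sheaf on a fixed projective manifold.
We use the same expression, but let the Hodge filtration move and work one order at a time, so that no $L_\infty$ morphism is needed.
Chern--Weil theory for superconnections is due to Quillen \cite{quillen}, and the description of complexes by Dolbeault superconnections to Block \cite{block}.
Fixing the $C^\infty$ manifold is the method of Kodaira and Spencer.
The use of a gerbe to absorb $B_0$, and of a group to weaken semiregularity, come from \cite{markman, perry}.

The main results we quote are two theorems of Deligne (Theorem~\ref{theorem-deligne}) and the standard algebraization theorems listed in \S\ref{section-algebraization}.
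None of them concerns semiregularity.

\subsection{Organization of the paper}
In \S\ref{section-semiregularity} we recall the semiregularity map and make weak $G$-semiregularity explicit for abelian varieties.
In \S\ref{section-hodge} we describe the moving Hodge filtration.
The curvature computation is in \S\ref{section-superconnections}, and in \S\ref{section-algebraization} we algebraize its output.
The theorems are deduced in \S\ref{section-theorems}.

\subsection{Conventions}
Varieties, including the base $S$, are integral and separated, but may be singular.
Linear categories, and group actions on them, are enhanced as in \cite{perry}.
Restrictions of complexes are derived.
We set $\Br(X) = \rH^2_{\mathrm{\acute{e}t}}(X, \bG_m)_{\mathrm{tors}}$.
If $\alpha$ is the Brauer class of a $\bmu_n$-gerbe, $\Dperf(X,\alpha)$ consists of the perfect complexes of weight one on the gerbe.
When the gerbe carries a line bundle of weight one, $\alpha$ vanishes, and tensoring with this line bundle identifies $\Dperf(X)$ with $\Dperf(X,\alpha)$.
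Commutators and traces obey the Koszul sign rule.
Because of the Tate twists, the Chern character of a bundle with connection $\nabla$ is represented by $\tr \exp(-\nabla^2)$.

\section{Semiregularity}
\label{section-semiregularity}

\subsection{The semiregularity map}
Let $E$ be an object of a $\bC$-linear category $\cC$.
The inclusion of its endomorphism complex in the Hochschild complex of $\cC$ induces the \emph{semiregularity map}
$\sigma_E \colon \Ext^2(E,E) \to \HH_{-2}(\cC)$,
and $E$ is \emph{semiregular} if this map is injective.
By construction, any $\bC$-linear functor $\Psi$ satisfies
\begin{equation}
\label{functoriality}
\sigma_{\Psi(E)} \circ \Psi = \Psi_* \circ \sigma_E .
\end{equation}
For $\cC = \Dperf(X_0)$ with $X_0$ smooth and proper, the HKR isomorphism identifies this definition with the original one of Buchweitz and Flenner,
\begin{equation}
\label{BF-map}
\sigma_E(\xi) = \tr\bigl(\exp(-\At(E)) \cdot \xi\bigr) \in \bigoplus_p \rH^{p+2}(X_0, \Omega^p_{X_0}),
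\end{equation}
where $\At(E)$ is the Atiyah class (see \cite[\S4]{BF-HH}).

\subsection{Group actions on abelian varieties}
Let $X_0$ and $G$ be as in Theorem~\ref{theorem-abelian}.
Thus $g \in G$ acts by $\Phi_g = \tau_g^*(-) \otimes P_g$, where $\tau_g$ is a translation and $P_g \in \Pic^0(X_0)$.
The Fourier--Mukai kernel of $\Phi_g$ is a line bundle on the graph of $\tau_g$.
Hence the isomorphisms $\Phi_g \Phi_h \simeq \Phi_{gh}$ come from isomorphisms of line bundles, and the action on the derived category is induced by one on $\Coh(X_0)$.
The word ``equivariant'' refers to this action.

\begin{lemma}
\label{lemma-weak}
A weakly $G$-semiregular object $E_0 \in \Dperf(X_0)$ is represented by a bounded complex of equivariant vector bundles, in such a way that $\sigma_{E_0}$ is injective on $\Ext^2(E_0,E_0)^G$.
\end{lemma}

\begin{proof}
Write $\cC = \Dperf(X_0)$ and $E_0 = \Forg(\widetilde{E})$, with $\widetilde{E} \in \cC^G$ semiregular.
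For a finite group acting on a $\bC$-linear abelian category, every equivariant object of the bounded derived category comes from a bounded complex of equivariant objects \cite[Theorem~7.1]{elagin}.
An equivariant sheaf which is a quotient of a vector bundle $W$ is an equivariant quotient of $\bigoplus_g \Phi_g(W)$.
Since $X_0$ is smooth, we obtain a bounded complex of equivariant vector bundles representing $E_0$ with its equivariant structure.

We have $\Ext^2(\widetilde{E}, \widetilde{E}) = \Ext^2(E_0,E_0)^G$.
So by~\eqref{functoriality} it suffices to show that
\begin{equation*}
\Forg_* \colon \HH_{-2}(\cC^G) \to \HH_{-2}(\cC)
\end{equation*}
is bijective.
Let $\Inf$ be the two-sided adjoint of $\Forg$, so that $\Forg \circ \Inf = \bigoplus_g \Phi_g$.
Each $\Phi_g$ acts trivially on $\HH_*(\cC)$, because translations act trivially on Hodge cohomology and $\ch(P_g) = 1$.
Thus $\Forg_* \circ \Inf_* = |G|$, and $\Forg_*$ is surjective.

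It remains to bound the dimension of its source; this is a special case of the orbifold decomposition (cf.\ \cite{nordstrom}), but we argue directly.
The identity of $\cC^G$ is a summand of $\Inf \circ \Forg$, since the unit followed by the counit is multiplication by $|G|$.
Hochschild homology with coefficients in a composite of two functors does not depend on their order.
Therefore $\HH_*(\cC^G)$ is a summand of
\begin{equation*}
\HH_*(\cC^G, \Inf \circ \Forg) \cong \HH_*(\cC, \Forg \circ \Inf) = \bigoplus_{g} \HH_*(\cC, \Phi_g).
\end{equation*}
The term indexed by $g$ is the cohomology of the restriction to the diagonal of the kernel of $\Phi_g$.
If $\tau_g \neq \id$, this restriction is zero.
If $\tau_g = \id$ and $g \neq 1$, its cohomology sheaves $\Omega^p_{X_0} \otimes P_g$ are sums of copies of a nontrivial line bundle in $\Pic^0(X_0)$, and so have no cohomology \cite[\S8]{mumford}.
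Only $g = 1$ contributes, whence $\dim \HH_{-2}(\cC^G) \leq \dim \HH_{-2}(\cC) < \infty$.
\end{proof}

\section{Hodge theory of infinitesimal neighborhoods}
\label{section-hodge}

From now on $f \colon X \to S$ is a smooth proper morphism to a complex variety and $0 \in S(\bC)$.
Unless stated otherwise, the fibers may be disconnected.
Let $(\Lambda, \fm)$ be the completed local ring of $S$ at $0$.
For integers $k \geq 0$ put
\begin{equation*}
\Lambda_k = \Lambda/\fm^{k+1}, \qquad I_k = \fm^k/\fm^{k+1}, \qquad X_k = X \times_S \Spec \Lambda_k .
\end{equation*}
In this section and the next we regard $X_k$ as an analytic space, which by GAGA does not affect coherent cohomology.
Let $\cA^\bullet$ be the sheaf of complex $C^\infty$ forms on $X_0$.

\subsection{The moving filtration}

\begin{construction}
\label{construction-iota}
We choose compatible homomorphisms of sheaves of $\Lambda_k$-algebras
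\begin{equation*}
\iota_k \colon \cO_{X_k} \to \cA^0 \otimes \Lambda_k ,
\end{equation*}
starting from the inclusion $\iota_0$.
Locally, relative coordinates $z_j$ identify $\cO_{X_k}$ with $\cO_{X_0} \otimes \Lambda_k$.
Any lifts $\zeta_j \in \cA^0 \otimes \Lambda_k$ of the functions $z_j|_{X_0}$ define a homomorphism $h \mapsto h(\zeta)$, by a finite Taylor expansion.
Every lift of $\iota_0$ has this form, because its value at a point is a local homomorphism to $\Lambda_k$ and so depends only on a finite jet.
In particular, $\iota_{k-1}$ lifts locally.
Two lifts differ by a derivation $\cO_{X_0} \to \cA^0 \otimes I_k$, so local lifts can be glued by a partition of unity, and the global lifts form a nonempty affine space.

In the situation of Theorem~\ref{theorem-abelian} we take the $\iota_k$ to be $G$-equivariant, as follows.
A lift of the origin to $\Lambda$ makes each $X_k$ an abelian scheme \cite[Proposition~6.15]{GIT}.
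Its $|G|$-torsion is \'{e}tale over $\Lambda_k$, so the action of $G$ by the translations $\tau_g$ extends compatibly to all $X_k$.
Let $G$ act on $\cA^\bullet \otimes \Lambda_k$ by $\tau_g^* \otimes 1$.
If $\iota_{k-1}$ is equivariant, then $G$ acts on the affine space of its lifts, and we let $\iota_k$ be the barycenter of an orbit.
\end{construction}

By the chain rule, $\iota_k$ extends to a homomorphism of differential graded algebras
\begin{equation*}
\Omega^\bullet_{X_k/\Lambda_k} \to \cA^\bullet \otimes \Lambda_k, \qquad dz_j \mapsto d\zeta_j ,
\end{equation*}
between two resolutions of the constant sheaf $\Lambda_k$.
Let $\Fil^p_k \subset \cA^\bullet \otimes \Lambda_k$ be the ideal generated by the image of $\Omega^p_{X_k/\Lambda_k}$, and let $\gr^p_k = \Fil^p_k/\Fil^{p+1}_k$.
This filtration is multiplicative and stable under $d$.
The forms $d\zeta_j$ and $d\bar{z}_j$ are a local basis of $\cA^1 \otimes \Lambda_k$, and $\Fil^p_k$ is spanned by the monomials with at least $p$ factors $d\zeta_j$.
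Hence $\gr^p_k$ is locally free over $\cA^0 \otimes \Lambda_k$, we have $\Fil^p_0 \otimes I_k \subset \Fil^p_k$, and for $k \geq 1$ there are exact sequences of complexes of fine sheaves
\begin{equation}
\label{gr-sequence}
0 \to \gr^p_0 \otimes I_k \to \gr^p_k \to \gr^p_{k-1} \to 0 .
\end{equation}
Here $\gr^p_0 = (\cA^{p,\bullet}, \bar\partial)$.
By the Dolbeault lemma and induction on $k$, the maps $\Omega^p_{X_k/\Lambda_k}[-p] \to \gr^p_k$ are quasi-isomorphisms.
Consequently so are the maps $\Omega^{\geq p}_{X_k/\Lambda_k} \to \Fil^p_k$.
Thus the global sections of $\gr^p_k$ and $\Fil^p_k$ compute the Hodge cohomology and the Hodge filtration of $X_k$ over $\Lambda_k$.

\subsection{Classes that stay Hodge}

\begin{theorem}[Deligne]
\label{theorem-deligne}
Let $f \colon X \to S$ be as above.
\begin{enumerate}
\item \label{degeneration}
The sheaves $\rR^q f_* \Omega^p_{X/S}$ are locally free and commute with base change, and the relative Hodge--de Rham spectral sequence degenerates at $E_1$ after any base change \cite[Th\'{e}or\`{e}me~5.5]{deligne-degeneration}.
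\item \label{fixed-part}
A global section of $\rR^{2p}f_*\bQ(p)$ which is a Hodge class at one point is a Hodge class at every point \cite[4.1.2 and 4.1.3]{deligne-hodge}.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lemma-hodge}
Let $c$ be a global section of $\rR^{2p+2}f_*\bQ(p+1)$ such that $c_0$ is a Hodge class.
Let $k \geq 1$, and let $\eta \in \Gamma(\cA^{2p+2}) \otimes \Lambda_k$ be a closed form of class $c_0 \otimes 1$.
If
\begin{equation*}
\eta \equiv \omega \pmod{\Fil^{p+1}_k} \qquad \text{with } \omega \in \Gamma(\cA^{p,p+2}) \otimes I_k ,
\end{equation*}
then $\omega$ is $\bar\partial$-exact.
\end{lemma}

\begin{proof}
The section $c$ defines a holomorphic section of the quotient of $\rR^{2p+2}f_*\Omega^\bullet_{X/S}$ by step $p+1$ of its Hodge filtration.
This quotient is a vector bundle.
The section vanishes at every point by Theorem~\ref{theorem-deligne}\eqref{fixed-part}, and hence is zero because $S$ is reduced.
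Restricting to $\Lambda_k$, we see that $c_0 \otimes 1$ is represented by a closed form $\eta' \in \Gamma(\Fil^{p+1}_k)$.

The form $\eta - \eta'$ is exact and lies in $\Fil^p_k$.
By degeneration, $\rH^*(\Fil^p_k) \to \rH^*(\Fil^0_k)$ is injective, so $\eta - \eta'$ has a primitive in $\Fil^p_k$.
Therefore $\omega$ is exact in $\Gamma(\gr^p_k)$.
Finally, $\rH^*(\gr^p_k) \to \rH^*(\gr^p_{k-1})$ is surjective by Theorem~\ref{theorem-deligne}\eqref{degeneration}.
By~\eqref{gr-sequence}, the map $\rH^*(\gr^p_0) \otimes I_k \to \rH^*(\gr^p_k)$ is then injective, so $\omega$ is already exact in $\Gamma(\gr^p_0) \otimes I_k$.
\end{proof}

\section{Deforming superconnections}
\label{section-superconnections}

In this section and the next, $E_0 \in \Dperf(X_0)$ is a complex and $B_0 \in \rH^2(X_0,\bQ(1))$ is an algebraic class such that $w_0 = \exp(B_0) \cdot \ch(E_0)$ extends to a global section $w$.

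\subsection{Curvature}
\label{section-curvature}
Write $B_0 = c_1(L)/n$ with $L$ a line bundle and $n \geq 1$.
Choose a Hermitian metric on $L$, and let $n\beta$ be the curvature of its Chern connection.
Then $\beta$ is a closed $(1,1)$-form representing $-B_0$.

As $X_0$ is smooth and separated, $E_0$ is represented by a bounded complex of vector bundles $(V, \delta)$.
Consider the algebras
\begin{equation*}
\cE = \Gamma(\cA^\bullet(\End V)) \supset \Ebar = \Gamma(\cA^{0,\bullet}(\End V)),
\end{equation*}
graded by total degree.
We write $\Fil^p_k \cE \subset \cE \otimes \Lambda_k$ for the elements with coefficients in $\Fil^p_k$.
Choose a connection $\nabla$ on each term of $V$ with $\nabla^{0,1} = \bar\partial$, and set
\begin{equation*}
\Dbar = \bar\partial + \delta, \qquad D_0 = \nabla + \delta = \Dbar + \nabla^{1,0}, \qquad \at = [\Dbar, \nabla^{1,0}] .
\end{equation*}
The Dolbeault complex $(\Ebar, [\Dbar, -])$ computes $\Ext^*(E_0,E_0)$, and $\at$ is the usual representative of the Atiyah class.
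(The sign convention for this class does not affect the kernel of~\eqref{BF-map}.)

\begin{definition}
A \emph{superconnection over $\Lambda_k$} is an operator $D = \nabla + a$ on $\cA^\bullet(V) \otimes \Lambda_k$, where $a \in \cE^1 \otimes \Lambda_k$.
Its \emph{twisted curvature} is
\begin{equation*}
\Theta(D) = D^2 + \beta \in \cE^2 \otimes \Lambda_k .
\end{equation*}
We call $D$ \emph{integrable} if $\Theta(D) \in \Fil^1_k \cE$.
\end{definition}

For example, $D_0$ is integrable over $\Lambda_0 = \bC$, since $\Dbar^2 = 0$ gives
\begin{equation}
\label{Theta0}
\Theta(D_0) \equiv \at + \beta \pmod{\Fil^2_0 \cE}.
\end{equation}

Every superconnection satisfies $d \tr(x) = \tr [D,x]$ and the Bianchi identity $[D, \Theta(D)] = 0$.
Hence the forms $\tr(\Theta(D)^m)$ are closed, and $\Theta_t = \Theta(\nabla + ta)$ satisfies
\begin{equation*}
\frac{d}{dt} \tr(\Theta_t^m) = m \tr\bigl([\nabla + ta, a] \, \Theta_t^{m-1}\bigr) = m \, d \tr(a \Theta_t^{m-1}).
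\end{equation*}
So their cohomology classes can be computed with $a = 0$, which yields
\begin{equation}
\label{chern-weil}
[\tr \exp(-\Theta(D))] = w_0 \otimes 1 \in \rH^*(X_0, \bC) \otimes \Lambda_k .
\end{equation}
Note that $D$ need not be integrable here.

\subsection{The obstruction}
The next lemma is the main step of the proof.

\begin{lemma}
\label{lemma-obstruction}
Let $k \geq 1$, and let $D$ be a superconnection over $\Lambda_k$ which lifts $D_0$ and whose reduction to $\Lambda_{k-1}$ is integrable.
Then there is a unique decomposition
\begin{equation*}
\Theta(D) = \rho + o, \qquad \rho \in \Fil^1_k \cE, \quad o \in \Ebar^2 \otimes I_k .
\end{equation*}
The element $o$ is a cocycle, and its class in $\Ext^2(E_0,E_0) \otimes I_k$ is killed by $\sigma_{E_0} \otimes 1$.
\end{lemma}

\begin{proof}
The decomposition comes from~\eqref{gr-sequence} for $p = 0$, with coefficients in $\End V$.
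The operator $[D,-]$ preserves $\Fil^1_k \cE$, and $[D,o] = [D_0,o]$ because $\fm I_k = 0$.
So modulo $\Fil^1_k \cE$ the Bianchi identity reads $[\Dbar, o] = 0$.

Using $\fm I_k = 0$ again, and the fact that $\rho$ reduces to $\Theta(D_0)$ modulo $\fm$, we find for all $p \geq 0$
\begin{align*}
\tr\bigl(\Theta(D)^{p+1}\bigr) & = \tr(\rho^{p+1}) + (p+1) \tr\bigl(\Theta(D_0)^p \, o\bigr) \\
& \equiv (p+1) \tr\bigl((\at + \beta)^p \, o\bigr) \pmod{\Fil^{p+1}_k},
\end{align*}
where the second line uses~\eqref{Theta0}.
The last form lies in $\Gamma(\cA^{p,p+2}) \otimes I_k$.
By~\eqref{chern-weil}, the first represents a rational multiple of the degree $2p+2$ part of $w_0 \otimes 1$.
Lemma~\ref{lemma-hodge} therefore shows that $\tr((\at + \beta)^p \, o)$ is $\bar\partial$-exact.
Summing over $p$ with coefficients $(-1)^p/p!$, we obtain
\begin{equation*}
\exp(-[\beta]) \cdot [\tr(\exp(-\at) \, o)] = 0
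\end{equation*}
in Dolbeault cohomology with coefficients in $I_k$.
The first factor is invertible, and the second is $(\sigma_{E_0} \otimes 1)[o]$ by~\eqref{BF-map}.
\end{proof}

\subsection{Formal solutions}

\begin{proposition}
\label{proposition-formal}
Assume that either
\begin{enumerate}
\item \label{case-plain} $E_0$ is semiregular, or
\item \label{case-G} $f$ and $G$ are as in Theorem~\ref{theorem-abelian} and $E_0$ is weakly $G$-semiregular.
\end{enumerate}
Then, for suitable choices in \S\ref{section-curvature}, there are integrable superconnections $D_k$ over $\Lambda_k$ such that $D_k$ lifts $D_{k-1}$ for all $k \geq 1$.
\end{proposition}

\begin{proof}
\eqref{case-plain}
Given $D_{k-1} = \nabla + a$, lift $a$ to $\cE^1 \otimes \Lambda_k$ to get a superconnection $D$ over $\Lambda_k$.
By Lemma~\ref{lemma-obstruction} and semiregularity, $o = -[\Dbar, b]$ for some $b \in \Ebar^1 \otimes I_k$. Then
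\begin{equation*}
\Theta(D + b) = \rho + o + [D_0, b] = \rho + [\nabla^{1,0}, b] \in \Fil^1_k \cE ,
\end{equation*}
so we may take $D_k = D + b$.

\eqref{case-G}
Take $V$ as in Lemma~\ref{lemma-weak}, with equivariant structure $\lambda_g \colon V \xrightarrow{\sim} \tau_g^* V \otimes P_g$.
By the Appell--Humbert theorem, we may choose the metric on $L$ so that $\beta$ is translation invariant.
Give each $P_g$ its flat unitary connection.
The isomorphisms of line bundles which define the action preserve these connections, since they are unique up to constants.
Hence $G$ acts linearly on $\cE$ and affinely on superconnections, by
\begin{equation*}
x \mapsto \lambda_g^{-1} (\tau_g^* x \otimes 1) \lambda_g , \qquad
D \mapsto \lambda_g^{-1} (\tau_g^* D \otimes 1 + 1 \otimes \nabla_{P_g}) \lambda_g .
\end{equation*}
The first action fixes $\delta$, preserves $\Ebar$, and induces the natural action on $\Ext^*(E_0,E_0)$.
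It preserves $\Fil^1_k \cE$ because $\iota_k$ is equivariant.
The map $D \mapsto \Theta(D)$ is equivariant because $P_g$ is flat and $\beta$ is invariant.

Replace $\nabla$ by its average, so that $D_0$ is invariant, and repeat the induction with $a \in (\cE^1)^G \otimes \Lambda_k$.
By uniqueness $o$ is invariant, so its class lies in $\Ext^2(E_0,E_0)^G \otimes I_k$.
This class vanishes by Lemmas~\ref{lemma-obstruction} and~\ref{lemma-weak}.
After replacing $b$ by its average, $D_k = D + b$ is invariant and integrable.
\end{proof}

\section{Algebraization}
\label{section-algebraization}

Neither semiregularity nor the group plays any part in this section.
We use three general theorems.
\begin{itemize}[leftmargin=2em]
\item \emph{GAGA} \cite[\S7]{porta-yu}.
On a proper Deligne--Mumford stack over $\bC$, analytification is an equivalence on coherent sheaves and preserves their cohomology. By d\'{e}vissage it is an equivalence on $\Dcoh$.
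\item \emph{Grothendieck existence} \cite[Theorem~1.4]{lim}.
Let $\cY$ be an algebraic stack proper over $\Lambda$, and let $F_k$ be perfect complexes on the stacks $\cY_{\Lambda_k}$ with isomorphisms $F_k|_{\cY_{\Lambda_{k-1}}} \simeq F_{k-1}$. Then the $F_k$ are the restrictions of a perfect complex on $\cY$.
\item \emph{Artin approximation} \cite[Theorem~1.10]{artin}.
Given an $S$-morphism from $\Spec \Lambda$ to an $S$-scheme $Z$ of finite type, there are an \'{e}tale neighborhood $(U,u) \to (S,0)$ and an $S$-morphism $U \to Z$ taking $u$ to the image of the closed point. The same holds with an \'{e}tale neighborhood of $0$ in place of $S$.
\end{itemize}

\subsection{Twisted complexes}
Let $\cX_0 \to X_0$ be the $\bmu_n$-gerbe of $n$th roots of $L$.
It carries a line bundle $M$ of weight one with $M^{\otimes n} \cong L$, so its Brauer class is zero.
By proper base change, $\rH^2(X_0, \bmu_n)$ is the stalk of $\rR^2 f_* \bmu_n$ at $0$.
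Thus $\cX_0$ extends to a $\bmu_n$-gerbe $\cX \to X_{S'}$ over an affine \'{e}tale neighborhood $S'$ of $0$.
The Deligne--Mumford stack $\cX$ is smooth and proper over $S'$.
We write $\cX_k$ for its base change to $\Lambda_k$.

\begin{proposition}
\label{proposition-algebraization}
Let $(D_k)$ be a compatible sequence of integrable superconnections lifting $D_0$.
Then there are an \'{e}tale neighborhood $(U,u) \to (S',0)$ and a perfect complex $F$ of weight one on $\cX_U$ with $F_u \simeq E_0 \otimes M$.
\end{proposition}

\begin{proof}
Since $\cX_k \to X_k$ is \'{e}tale, the sheaves and maps of \S\ref{section-hodge} pull back to the analytic stack associated to $\cX_k$.
The connection on $L$ induces a connection on $M$ with curvature $\beta$.
Its tensor product with $D_k$ is an operator on $\cA^\bullet(V \otimes M) \otimes \Lambda_k$ with square $\Theta(D_k)$.
By integrability, this operator induces a differential on the quotient
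\begin{equation*}
K_k = \gr^0_k \otimes_{\cA^0} \cA^0(V \otimes M) .
\end{equation*}
Let $\cO_{\cX_k}$ act on $K_k$ through $\iota_k$.
The differential is linear for this action, because $d\iota_k(h) \in \Fil^1_k$ for every holomorphic function $h$.

The complex $K_k$ is bounded and its terms are flat over $\Lambda_k$.
As $\cX_k$ is also flat over $\Lambda_k$, the derived restriction of $K_k$ to $\cX_{k-1}$ is $K_k \otimes_{\Lambda_k} \Lambda_{k-1} = K_{k-1}$.
Moreover, $K_0$ is the Dolbeault resolution of $V \otimes M$, so the exact sequences
\begin{equation*}
0 \to K_0 \otimes I_k \to K_k \to K_{k-1} \to 0
\end{equation*}
show that every $K_k$ has coherent cohomology.
By GAGA, the $K_k$ come from compatible algebraic complexes $F_k \in \Dcoh(\cX_k)$ with $F_0 = E_0 \otimes M$.
Each $F_k$ is perfect, since its derived fibers at closed points are those of $F_0$ and so are bounded.

Grothendieck existence now gives a perfect complex on $\cX_\Lambda$ restricting to $F_0$.
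By finite presentation, it descends to $\cX_Z$, where $Z$ is the spectrum of a finitely generated $\cO(S')$-subalgebra of $\Lambda$.
Pull it back along the morphism $U \to Z$ given by Artin approximation, and let $F$ be the weight one summand of the result.
\end{proof}

\subsection{Algebraic cycles}
To pass from $U$ to all of $S$ we use the usual specialization argument.

\begin{construction}
\label{construction-T}
Let $(U,u) \to (S,0)$ be an \'{e}tale neighborhood.
Take an affine neighborhood $U'$ of $u$ in an irreducible component of $U$; it dominates $S$.
Embed $U'$ in some $\bP^N_S$, and let $T$ be a resolution of singularities of its closure.
Then $T$ is a smooth variety, and $T \to S$ is proper and surjective.
Let $T^\circ \subset T$ be the preimage of $U'$, and fix $t_0 \in T^\circ(\bC)$ over $u$.
\end{construction}

\begin{proposition}
\label{proposition-cycles}
Assume that $f$ has connected fibers and that there is a complex $F$ as in Proposition~\ref{proposition-algebraization}.
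Then $w_s$ is algebraic for all $s \in S(\bC)$.
\end{proposition}

\begin{proof}
By Chow's lemma \cite[Corollaire~16.6.1]{LMB}, there is a morphism $q \colon Y \to \cX_{T^\circ}$ from a quasi-projective variety such that the induced map $\pi \colon Y \to X_{T^\circ}$ is proper, surjective, and generically finite, say of degree $e$.
The pullback $q^*F$ is represented by a bounded complex of vector bundles, so we may define
\begin{equation*}
z = \tfrac{1}{e} \, \pi_*\bigl(\ch(q^*F) \cap [Y]\bigr) \in \CH_*(X_{T^\circ}) \otimes \bQ .
\end{equation*}
Let $\gamma = \exp(c_1(L)/n) \cdot \ch(E_0)$, formed in the rational Chow ring of $X_0$.
On the fiber of $Y$ over $t_0$ we have $\ch(q^*F) = \pi^*\gamma$, because $F_u \simeq E_0 \otimes M$ and $M^{\otimes n} \cong L$.
The Gysin map $t_0^!$ commutes with proper pushforward and with Chern classes \cite[Theorem~6.2 and Proposition~6.3]{fulton}.
So the projection formula gives
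\begin{equation*}
t_0^! z = \tfrac{1}{e} \, \gamma \cap t_0^! \pi_*[Y] = \gamma \cap [X_0] .
\end{equation*}
Extend $z$ to the smooth variety $X_T$ by taking closures.
The restrictions of its cohomology class to the fibers are algebraic \cite[Corollary~19.2]{fulton}, and they form a section over $T$ of the local system $\bigoplus_p \rR^{2p}f_*\bQ(p)$.
This section agrees with the pullback of $w$ at $t_0$, hence everywhere.
We conclude by the surjectivity of $T \to S$.
\end{proof}

\section{Semiregularity theorems}
\label{section-theorems}

\subsection{Noncommutative varieties}
An $S$-linear category $\cC$ is \emph{smooth and proper of geometric origin} if it is an $S$-linear semiorthogonal component of $\Dperf(X)$ for some smooth proper $X \to S$.
The statements below involve the local system $\Ktop(\cC/S)$, for which we refer to \cite[\S5]{IHC-CY2}.
We need only its formal properties.
It is functorial in $\cC$, and its fiber $\Ktop(\cC_s)$ receives a natural map from $\rK_0(\cC_s)$, whose image consists by definition of the \emph{algebraic} classes.
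For $\cC = \Dperf(X)$ it is the local system of topological K-groups of the fibers.

\begin{theorem}
\label{theorem-nc}
Let $\cC$ be smooth and proper of geometric origin over a complex variety $S$, and fix $0 \in S(\bC)$.
Let $E_0 \in \cC_0$ be a semiregular object whose class extends to a section $v$ of $\Ktop(\cC/S)$. Then:
\begin{enumerate}
\item There are an \'{e}tale neighborhood $(U,u) \to (S,0)$ and an object of $\cC_U$ whose fiber at $u$ is $E_0$.
\item The class $v_s$ is algebraic for all $s \in S(\bC)$.
\end{enumerate}
The same holds with rational coefficients.
\end{theorem}

\begin{proof}
Let $i \colon \cC \to \Dperf(X)$ be the inclusion and $\pr$ the projection onto $\cC$, so that $\pr \circ i \simeq \id$ after any base change.
Then $i_*$ is injective on $\HH_{-2}(\cC_0)$, so $i(E_0)$ is semiregular by~\eqref{functoriality}.
Its Chern character extends to the section $\ch(i_* v)$.
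Propositions~\ref{proposition-formal} and~\ref{proposition-algebraization}, with $L = \cO_{X_0}$ and $n = 1$, give $F \in \Dperf(X_U)$ with $F_u \simeq i(E_0)$.
The object $\pr(F)$ proves (1).

For (2), take $T$ as in Construction~\ref{construction-T}.
Since $X_T$ is smooth, the class of $F$ in $\rK_0(X_{T^\circ})$ extends to a class $\kappa \in \rK_0(X_T)$.
The restrictions $\kappa_t$ define a section of $\Ktop(\Dperf(X_T)/T)$.
It agrees with the pullback of $i_*v$ at $t_0$, hence everywhere.
So $v_s$ is the class of $\pr_*(\kappa_t) \in \rK_0(\cC_s)$ for any $t \in T(\bC)$ over $s$.
\end{proof}

The equivariant form is a formal consequence, exactly as in \cite{perry}.

\begin{theorem}
\label{theorem-nc-equivariant}
Let a finite group $G$ act on an $S$-linear category $\cC$, and assume that $\cC$ and $\cC^G$ are both smooth and proper of geometric origin.
Let $\widetilde{E}_0 \in \cC^G_0$ be a semiregular object whose class extends to a section $\widetilde{v}$ of $\Ktop(\cC^G/S) \otimes \bQ$.
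Let $v$ be a section of $\Ktop(\cC/S) \otimes \bQ$ extending the class of $E_0 = \Forg(\widetilde{E}_0)$.
Then the conclusions of Theorem~\ref{theorem-nc} hold for $E_0$ and $v$, with rational coefficients.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{theorem-nc} to $\widetilde{E}_0$, and then apply $\Forg$.
The sections $\Forg_* \widetilde{v}$ and $v$ coincide because they do so at $0$.
\end{proof}

\subsection{Twisted derived categories}

\begin{proof}[Proof of Theorems~\ref{theorem-twisted} and~\ref{theorem-abelian}]
In either situation, Proposition~\ref{proposition-formal} supplies a compatible sequence of integrable superconnections.
Proposition~\ref{proposition-algebraization} turns it into an object $F \in \Dperf(X_U, \alpha)$, where $\alpha$ is the Brauer class of $\cX_U$.
The line bundle $M$ trivializes $\alpha_u$ and identifies $F_u$ with $E_0$, which proves (1).
Statement (2) is Proposition~\ref{proposition-cycles}.
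\end{proof}

\end{document}
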